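\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\title{The optimal Landau-Zener sweep for locating zero magnetic field with ultracold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Landau-Zener spectroscopy with linear ramps has been used to bring the magnetic field on an ultracold sodium gas down to $(18\pm5)\,\mu$G. Its linewidth, however, shrinks only as the inverse square root of the ramp duration. In this article, we determine the best that any sweep of one field component can do. An exact sum rule ties together the duration, the transverse resolution, the contrast, and the tolerance to the unknown longitudinal field, and a tangent sweep saturates it for all values of these parameters. At the duration used with sodium, the line narrows by a factor of 6.7 for a tolerance of $10\,\mu$G, and by up to 17. We also obtain a minimization protocol with guaranteed convergence and a three-shot bound on the field modulus that is asymptotically optimal for large atom numbers. The results are analytical and refer to a static residual field; no experiment is reported.
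\end{abstract}

\maketitle

\section{INTRODUCTION}

Stray magnetic fields limit many precision experiments, from atomic clocks \cite{Ludlow2015} to zero-field nuclear magnetic resonance \cite{Tayler2017}. In spinor condensates, the field also selects the physics that can be observed \cite{StamperKurn2013}. Spontaneous demagnetization \cite{Pasquiou2011} and spontaneous circulation \cite{Kawaguchi2006}, for instance, require a Zeeman energy smaller than the interaction energies of the gas.

Shielded rooms now reach residual fields below $1\,\mu$G \cite{Wunderl2026}, but inside a vacuum cell the natural sensors are the atoms themselves \cite{Vengalattore2007}. They have been used to cancel all three components to less than $50\,\mu$G \cite{Smith2011} and to stabilize a finite bias at the $20\,\mu$G level \cite{Gvozdiovas2026}. Rogora {\it et al.}~\cite{Rogora2024} reached a modulus of $(18\pm5)\,\mu$G on a shielded sodium gas by Landau-Zener (LZ) spectroscopy. One field component is ramped linearly through zero, and the spin fails to follow only if the transverse field is small. The method needs no radio-frequency field and, unlike free precession, gives a single peak rather than fringes. Its width decreases with the duration $T$ only as $T^{-1/2}$, which raises the question of what the best sweep is.

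Many nonlinear sweeps have been studied \cite{Vitanov1999,Ashhab2022}. The tangent sweep is familiar in magnetic resonance \cite{Baum1985,Hardy1986}. It is equivalent to the Allen-Eberly-Hioe model \cite{Allen1975,Hioe1984,Vitanov1999} and, with a static offset, belongs to the solvable class of Carroll and Hioe \cite{Carroll1986}. The closest optimality result is the fixed-point search of Yoder, Low, and Chuang \cite{Yoder2014}. Their discrete sequence realizes the Dolph-Chebyshev filter \cite{Dolph1946,vanderMaas1954} and is optimal when the coupling is unknown and there is no detuning. Testing whether a Hamiltonian vanishes has also been studied as a query problem \cite{Allen2026}. In field minimization, coupling and detuning are both unknown, and we are not aware of an exact optimum for this case.

This work gives that optimum. Let the diabatic peak be required to stay below $P_{\max}$ for all residual fields $\bm b$ with
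\begin{equation}
b_\perp^2\ \ge\ B_w^2\left(1+b_z^2/B_t^2\right),
\label{eq:region}
\end{equation}
where $B_w$ is the transverse resolution and $B_t$ is the tolerance to the longitudinal field. For $B_t=0$ the region is $b_z=0$, $b_\perp\ge B_w$. We prove that every sweep along $z$ obeys
\begin{equation}
P_{\max}\ \ge\ \left[\frac{\cosh(\gamma TB_t/2)}{\cosh(\gamma T\Lambda/2)}\right]^4,\quad \Lambda^2=B_w^2+B_t^2,
\label{eq:main}
\end{equation}
with $\gamma$ the gyromagnetic ratio, and that equality holds for the applied field
\begin{equation}
c_z(t)=\Lambda\tan(\pi t/T),\qquad |t|<T/2 .
\label{eq:tan}
\end{equation}
The solvability of this sweep is not new. The new results are its exact optimality in the presence of an offset and the guarantees on field minimization that follow from its line shape.

Section~\ref{sec:platform} defines the model. In Sec.~\ref{sec:scheme} we derive the bound, the line shape, and the protocols. Section~\ref{sec:results} compares them with the linear ramp, and Sec.~\ref{sec:conclusions} concludes.

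\section{Model of the platform}
\label{sec:platform}

We consider the resources of Ref.~\cite{Rogora2024}: a fully polarized gas of $N$ atoms with $F=1$ in a spin-independent trap, three pairs of coils, and Stern-Gerlach imaging. The Hamiltonian is
\begin{equation}
H=H_0+\hbar\gamma\,[\bm b+\bm c(t)]\cdot\bm F ,
\end{equation}
where $\bm F$ is the total spin, $\bm c(t)$ is the applied field, and $\gamma\simeq2\pi\times0.70$~MHz/G for sodium. The sign of the Land\'e factor plays no role. The residual field $\bm b$ includes any static compensation and is taken to be constant and uniform unless stated otherwise.

The term $H_0$ contains the kinetic energy, the trap, and the contact interactions, including the spin-dependent one. It commutes with $\bm F$, so the spins undergo the same rotation as a single atom. We neglect the quadratic Zeeman shift, about 0.3~mHz at 1~mG, and the dipolar interaction, to which we return in Sec.~\ref{sec:results}.

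\section{Measurement scheme}
\label{sec:scheme}

We measure time in units of $T$, $u=t/T$, and fields in units of $1/\gamma T$. The notation is collected in Tab.~\ref{tab:notation}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Field & Scaled & Meaning\\
\hline
$\bm b$ & $\bm v$ & Residual field\\
$b_\perp$, $b_z$, $|\bm b|$ & $\rho$, $z$, $r$ & Its components and modulus\\
$B_w$ & $\epsilon$ & Transverse resolution\\
$B_t$ & $Z$ & Longitudinal tolerance\\
$\Lambda$ & $L$ & Scale of the tangent sweep\\
\hline
\end{tabular}
\caption{Fields and their scaled values, obtained by multiplying by $\gamma T$.}
\label{tab:notation}
\end{table}

\subsection{Spin dynamics and Landau-Zener theory}

The rotation is fixed by the propagator $U$ of a spin $1/2$ in the same field. For a sweep along $z$, in the frame that precesses with the applied field,
\begin{equation}
i\frac{dU}{du}=\frac12
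\begin{pmatrix}
z&(v_x-iv_y)e^{i\phi}\\
(v_x+iv_y)e^{-i\phi}&-z
\end{pmatrix}U ,
\label{eq:U}
\end{equation}
with $d\phi/du=\gamma Tc_z$ and $U(-1/2)=1$. By a sweep we mean any real measurable function $\phi(u)$. This includes multiple passages, kicks, and unbounded fields.

We write $a=U_{\uparrow\uparrow}(1/2)$, $p=|a|^2$, and $q=1-p$. A spin 1 behaves as two spins $1/2$ \cite{Majorana1932}, so the three populations are $p^2$, $2pq$, and $q^2$. The diabatic peak is $P=p^2$. One image gives $q$ as the reversed fraction plus half the $m_F=0$ fraction, with the statistics of $2N$ independent trials.

For a linear ramp between $\pm B_r$, with $B_r$ large compared with the other fields, LZ theory gives \cite{Rogora2024}
\begin{equation}
P=e^{-b_\perp^2/2\sigma_B^2},\qquad \sigma_B^2=\frac{B_r}{\pi\gamma T}.
\label{eq:linear}
\end{equation}

\subsection{A sum rule for all sweeps}
\label{sec:sumrule}

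It is useful to keep the spin length $J$ general. In the interaction picture of the evolution at $\bm b=0$, the generator is
\begin{equation}
V(u)=zF_z+\tfrac12(v_x-iv_y)F_+(u)+\tfrac12(v_x+iv_y)F_-(u).
\end{equation}
Here $F_\pm(u)$ change $F_z$ by $\pm1$, and $\|V\|\le Jr$ for real $\bm v$. The initial state has $F_z=J$. Equation~\eqref{eq:U} is the case $J=1/2$. The case $J=N$ describes the whole gas under any controls and interactions that conserve the total $F_z$.

The boundary of the region \eqref{eq:region} is a hyperboloid, and it contains the straight line
\begin{equation}
\bm v(s)=\left(\epsilon,\ \frac{\epsilon s}{L},\ \frac{Zs}{L}\right),\qquad L^2=\epsilon^2+Z^2 ,
\label{eq:line}
\end{equation}
with $|d\bm v/ds|=1$. Let $f(s)$ be the amplitude to remain in the initial state along this line. It has two properties that do not depend on the sweep.

First, $V=V_0(u)+sV_1(u)$, with $V_0$ and $V_1$ Hermitian and $\|V_1\|\le J$. The Dyson series therefore converges for every complex $s$, and $f$ is entire. Since $d\|\psi\|^2/du=2\,\mathrm{Im}\,s\,\langle\psi|V_1|\psi\rangle$,
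\begin{equation}
|f(s)|\le e^{J|\mathrm{Im}\,s|}.
\label{eq:growth}
\end{equation}

Second, at $s=\pm iL$ the generator becomes $V=\pm iZF_z+\epsilon F_\pm(u)$. It can only raise, or only lower, $F_z$. The component with $F_z=J$ then evolves under the diagonal term alone, so that
\begin{equation}
f(\pm iL)=e^{\pm JZ}.
\label{eq:values}
\end{equation}

We now apply a classical interpolation argument for functions of exponential type \cite{Boas1954}. We integrate $f(s)/[(s^2+L^2)\sin Js]$ around the square with corners $(n+\frac12)(\pi/J)(\pm1\pm i)$. On this square $|\sin Js|\ge e^{J|\mathrm{Im}\,s|}/3$, so by Eq.~\eqref{eq:growth} the integral is $O(1/n)$. The residues at $s_k=\pi k/J$ and at $\pm iL$ thus add up to zero, which gives
\begin{align}
\sum_{k\in\mathbb Z}(-1)^kw_kf(s_k)&=\frac{f(iL)+f(-iL)}{2\cosh JL},\label{eq:interp}\\
w_k&=\frac{L\tanh JL}{J\,(L^2+s_k^2)} .
\end{align}
The weights are positive, and the choice $f(s)=\cos Js$ shows that $\sum_kw_k=1$. Inserting Eq.~\eqref{eq:values}, we obtain the sum rule
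\begin{equation}
\sum_{k\in\mathbb Z}(-1)^kw_kf(s_k)=\frac{\cosh JZ}{\cosh JL}.
\label{eq:sumrule}
\end{equation}
Hence $\sup_k|f(s_k)|\ge\cosh JZ/\cosh JL$. For $J=1/2$, with $P=|a|^4$, this is Eq.~\eqref{eq:main}.

The bound does not rest on very large fields. For $J=1/2$, the points with $|k|>K$ carry a total weight of at most $L/\pi^2K$. Discarding them lowers the bound on $|a|$ by no more than this amount.

For $B_t=0$, the bound also holds for arbitrary waveforms on all three coils. In this case $V=\frac12\bm\sigma\cdot\mathcal R(u)\bm v$ for some rotation $\mathcal R(u)$, and $a$ is the overlap with the final state at $\bm b=0$. For a unit vector $\bm n$, write the even part of $a(s\bm n)$ as $g(s^2)$, with $g$ entire, and set $f(s)=g(s^2+\epsilon^2)$. This function obeys Eq.~\eqref{eq:growth} with $J=1/2$, because $|\mathrm{Im}\sqrt{s^2+\epsilon^2}|\le|\mathrm{Im}\,s|$. It also has $f(\pm i\epsilon)=1$. Equation~\eqref{eq:interp} with $L=\epsilon$ then yields
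\begin{equation}
\sup_{|s|\ge\epsilon}|a(s\bm n)|\ \ge\ 1/\cosh(\epsilon/2).
\label{eq:threeaxis}
\end{equation}

\subsection{The tangent sweep}

We obtain the line shape of Eq.~\eqref{eq:tan} from the monodromy of the Schr\"odinger equation, a technique used for other two-level models in Ref.~\cite{Kato2003}. In the laboratory frame,
\begin{equation}
\frac{d\Psi}{du}=-\frac i2\left[\bm v\cdot\bm\sigma+L\tan(\pi u)\,\sigma_z\right]\Psi .
\label{eq:lab}
\end{equation}
The coefficient has period 1 and simple poles at $u=\pm1/2$, with residue $M=iL\sigma_z/2\pi$. The eigenvalues of $M$ do not differ by a nonzero integer. The Frobenius theorem \cite{Coddington1955} then provides a matrix $G$, analytic near 0 with $G(0)=1$, such that
\begin{align}
\Psi_-(u)&=G(u+\tfrac12)\,(u+\tfrac12)^M,\\
\Psi_+(u)&=G(u-\tfrac12)\,(\tfrac12-u)^M
\end{align}
are fundamental solutions near the two ends of the sweep.

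A constant added to $\phi$ does not change $a$, so we choose $e^{-i\phi\sigma_z/2}=[\cos(\pi u)/\pi]^M$. Then $e^{i\phi\sigma_z/2}\Psi_\pm\to1$ at the respective ends. It follows that $\Psi_-=\Psi_+U$ on the real interval, with $U$ the propagator of the full sweep.

Passing above the pole at $u=1/2$ turns $(\frac12-u)^M$ into $(u-\frac12)^Me^{L\sigma_z/2}$. In the upper half plane we therefore have
\begin{equation}
\Psi_-(u+1)=\Psi_-(u)\,e^{L\sigma_z/2}\,U .
\end{equation}
The propagator from $u$ to $u+1$ is thus similar to $e^{L\sigma_z/2}U$, whatever the value of $u$. For $\mathrm{Im}\,u\to+\infty$, $\tan\pi u\to i$, and this propagator tends to $\exp[-\frac i2(\bm v+iL\hat{\bm z})\cdot\bm\sigma]$. Equating the traces, and using $U_{\downarrow\downarrow}=a^*$, gives
\begin{equation}
a\,e^{L/2}+a^*e^{-L/2}=2\cos\frac{X+iY}{2},
\label{eq:trace}
\end{equation}
where the real numbers $X\ge0$ and $Y$ are defined by
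\begin{equation}
(X+iY)^2=\rho^2+(z+iL)^2 .
\label{eq:XY}
\end{equation}

These are oblate spheroidal coordinates of the residual field. From $X^2-Y^2=r^2-L^2$ and $XY=zL$ one finds
\begin{equation}
L^2\rho^2=(L^2+X^2)(L^2-Y^2).
\label{eq:rho}
\end{equation}
This implies $|Y|\le L$, and hence $X\le r$. The real and imaginary parts of Eq.~\eqref{eq:trace} give
\begin{equation}
a=\cos\frac X2\,\frac{\cosh(Y/2)}{\cosh(L/2)}-i\sin\frac X2\,\frac{\sinh(Y/2)}{\sinh(L/2)},
\label{eq:a}
\end{equation}
so that, with $C=\cosh L$ and $S=\sinh L$,
\begin{equation}
q=\frac{(C-\cosh Y)(C-\cos X)}{S^2}.
\label{eq:q}
\end{equation}
At $z=0$ this is the known Allen-Eberly-Hioe probability \cite{Vitanov1999}, and for $L\to0$ it reduces to free precession.

Since $C-\cos X\ge C-1$, Eq.~\eqref{eq:q} gives
\begin{equation}
|a|\le\frac{\cosh(Y/2)}{\cosh(L/2)} .
\label{eq:envelope}
\end{equation}
It remains to show that $|Y|\le Z$ in the region \eqref{eq:region}. For $Z=0$, the right-hand side of Eq.~\eqref{eq:XY} is nonnegative there, so $Y=0$. For $Z>0$, suppose that $|Y|>Z$. Equation~\eqref{eq:rho} then gives
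\begin{equation}
\rho^2<\epsilon^2\left(1+\frac{z^2}{Y^2}\right)\le\epsilon^2\left(1+\frac{z^2}{Z^2}\right),
\end{equation}
which places the field outside the region. The tangent sweep therefore attains Eq.~\eqref{eq:main}. A single sweep is simultaneously optimal for all pairs $(B_w,B_t)$ with the same $\Lambda$.

\subsection{Protocols}

\subsubsection{Field minimization}

The protocol relies on the slope of the line. By Eq.~\eqref{eq:XY}, the derivatives of $X$ and $Y$ with respect to $\rho^2$ at fixed $z$ are $X/2(X^2+Y^2)$ and $-Y/2(X^2+Y^2)$. Hence
\begin{align}
\frac{\partial q}{\partial\rho^2}&=\frac{W}{2S^2(X^2+Y^2)},\\
W&=Y\sinh Y\,(C-\cos X)+X\sin X\,(C-\cosh Y),\nonumber
\end{align}
with the point $X=Y=0$ covered by continuity.

For $X\le\pi$ we have $Y\sinh Y\ge Y^2$, $C-\cos X\ge(L^2+X\sin X)/2$, and $C-\cosh Y\ge(L^2-Y^2)/2$. Together they give $W\ge L^2(Y^2+X\sin X)/2$. In the other direction, $1-\cos X\le X^2/2$ and $X\sin X\le X^2$ give
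\begin{equation}
W\le(C-1)Y\sinh Y+X^2\left[\tfrac12Y\sinh Y+C-\cosh Y\right].
\end{equation}
The first term is at most $Y^2S(C-1)/L\le Y^2S^2/2$. The bracket increases with $|Y|$, so it is at most $LS/2\le S^2/2$. Using $X\le r$, we conclude that for $r\le\pi$
\begin{equation}
\frac{L^2}{4S^2}\,\frac{\sin r}{r}\ \le\ \frac{\partial q}{\partial\rho^2}\ \le\ \frac14 .
\label{eq:slope}
\end{equation}

Suppose that every component of $\bm b$ is known to lie within $\pm R$. We choose $T=1/2\gamma R$ and $\Lambda=R$, and take two shots with sweeps along $z$ and static biases $\pm R$ along $x$. The two values of $\rho^2$ differ by $2v_x$, and between them $r^2\le3/2$. With $L=1/2$, the lower limit in Eq.~\eqref{eq:slope} exceeds $0.70/4$. The difference of the two signals is therefore
\begin{equation}
D=q_+-q_-=\kappa\,\frac{b_x}{4R},\qquad 0.70\le\kappa\le1,
\end{equation}
whatever the values of $b_y$ and $b_z$ within $\pm R$.

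Let each $q$ be measured with an error of at most $\eta$. The estimate $4RD/0.85$ then differs from $b_x$ by at most $(0.15+8\eta)R/0.85$, which does not exceed $R/3$ for $\eta\le1/60$. The component $b_y$ is found in the same way, and $b_z$ by sweeping along $x$ with biases along $z$. Subtracting the three estimates completes a round of six shots that divides $R$ by 3. The next round uses a sweep three times longer, as in iterative phase estimation \cite{Kimmel2015}.

By Hoeffding's inequality \cite{Hoeffding1963}, projection noise exceeds $1/60$ with a probability of at most $2e^{-N/900}$ per shot. Imaging and waveform errors must be included in $\eta$.

\subsubsection{Field modulus}

The modulus can be bounded without any prior knowledge of the field. The power series of $\cosh Y$ gives $C-\cosh Y\ge(C-1)(1-Y^2/L^2)$. By Eq.~\eqref{eq:rho}, $1-Y^2/L^2\ge\rho^2/(L^2+r^2)$. Equation~\eqref{eq:q} then implies
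\begin{equation}
q\ \ge\ \tanh^2(L/2)\,\frac{\rho^2}{L^2+r^2}.
\end{equation}
We take three shots, with sweeps along $x$, $y$, and $z$, and call $Q$ the sum of the three values of $q$. The three values of $\rho^2$ add up to $2r^2$, so that
\begin{equation}
Q\ \ge\ 2\tanh^2(L/2)\,\frac{|\bm b|^2}{\Lambda^2+|\bm b|^2}.
\label{eq:Q}
\end{equation}
The right-hand side increases with $|\bm b|$. A small $Q$ thus cannot come from a distant fringe, and for $Q<2\tanh^2(L/2)$,
\begin{equation}
|\bm b|\ \le\ \Lambda\sqrt{\frac{Q}{2\tanh^2(L/2)-Q}} .
\label{eq:certificate}
\end{equation}

If the field is inhomogeneous and the atoms can be treated as independent and at rest, Eq.~\eqref{eq:Q} holds on average over the cloud. The fraction of atoms with $|\bm b|\ge B_*$ is then at most $Q(1+\Lambda^2/B_*^2)/[2\tanh^2(L/2)]$.

For large $N$ this test is optimal. Suppose that we declare the field to be zero when no atom leaves its initial state. For $r\ge r_*$, this happens with a probability of at most $e^{-2NQ}$. With the choice $L^2=r_*$, Eq.~\eqref{eq:Q} bounds it by $\exp\{-Nr_*^2[1+O(r_*)]\}$. A probability $\delta$ of missing the field is therefore reached at
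\begin{equation}
B_*=\frac{1}{\gamma T}\sqrt{\frac{\ln(1/\delta)}{N}}\,\left[1+O(N^{-1/2})\right].
\label{eq:Bstar}
\end{equation}

For the converse, consider any three preset waveforms of duration $T$, each acting on all coils, and any measurement that always accepts $\bm b=0$. Such a measurement accepts another state with a probability no smaller than its squared overlap with the zero-field state. Here that overlap is $\prod_j(1-q_j)^{2N}\ge(1-Q)^{2N}$, for $Q\le1$. The spin-flip amplitude in shot $j$ differs by at most $r^2/8$ from its first Dyson term,
\begin{equation}
\ell_j(\bm v)=-\frac i2\int du\,\langle\downarrow|\bm\sigma\cdot\mathcal R_j(u)\bm v|\uparrow\rangle .
\end{equation}
The Cauchy-Schwarz inequality gives $\sum_i|\ell_j(\bm e_i)|^2\le1/2$ for the three Cartesian unit vectors $\bm e_i$. One of them thus has $\sum_j|\ell_j(\bm e_i)|^2\le1/2$, and along it $\sqrt Q\le r/\sqrt2+\sqrt3\,r^2/8$. A field in this direction is missed with a probability of at least $\exp\{-Nr^2[1+O(r)]\}$. The leading term of Eq.~\eqref{eq:Bstar} cannot be improved.

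\subsubsection{Finite coil range}

A real coil follows Eq.~\eqref{eq:tan} only while $|c_z|\le B_1$. Let the field be monotonic beyond this range, and let the atoms be prepared and detected along the local field axis. For $|b_z|<B_1$ we have
\begin{equation}
\big|\sqrt p-\sqrt{p_{\rm ideal}}\big|\le2\alpha,\qquad \alpha=\arctan\frac{b_\perp}{B_1-|b_z|},
\label{eq:trunc}
\end{equation}
and the same holds for $\sqrt q$.

Indeed, precession conserves the angle between the spin and the field axis. That angle can change only as fast as the axis turns, and the axis turns by at most $\alpha$ in each outer segment. The real and ideal spins thus enter the common central part within $2\alpha$ of each other, and leave it with the same separation. The final segments add at most $\alpha$ each. The final polar angles $\vartheta$ therefore differ by at most $4\alpha$, and $\sqrt p=\cos(\vartheta/2)$, $\sqrt q=\sin(\vartheta/2)$.

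\section{RESULTS}
\label{sec:results}

Equation~\eqref{eq:main} interpolates between two regimes. For $B_t\gg B_w$ and $\gamma TB_t\gg1$ it becomes $P_{\max}\simeq\exp(-\gamma TB_w^2/B_t)$, which is Eq.~\eqref{eq:linear} with $B_t=2B_r/\pi$. The $T^{-1/2}$ law is thus the unavoidable price of a large tolerance. For $B_t=0$, the resolution is
\begin{equation}
B_w=\frac{2}{\gamma T}\,\mathrm{arccosh}\,P_{\max}^{-1/4},
\end{equation}
which decreases as $T^{-1}$. By Eq.~\eqref{eq:threeaxis}, no waveform on the three coils does better. For $B_t>0$, our bound covers sweeps along one axis, and does not exclude a gain from transverse echo pulses.

The slowest ramp of Ref.~\cite{Rogora2024} has a rate of 3.75~mG/s, for which $\sigma_B=11.6\,\mu$G. With the smallest amplitude used there, $B_r=750\,\mu$G, it lasts 0.4~s. Table~\ref{tab:widths} compares it with the optimum at the same duration. The linear ramp tolerates a longitudinal offset of hundreds of $\mu$G, although that offset was determined to $\pm10\,\mu$G. Setting $B_t=10\,\mu$G narrows the line by a factor of 6.7. Once the offset is compensated, the factor is 17, or equivalently the original width is reached in 23~ms.

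\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Sweep & $\Lambda$ ($\mu$G) & Resolution ($\mu$G)\\
\hline
Linear, $B_r=750\,\mu$G & -- & 35\\
Tangent, $B_t=100\,\mu$G & 101.3 & 16\\
Tangent, $B_t=10\,\mu$G & 11.3 & 5.3\\
Tangent, $B_t=2\,\mu$G & 3.3 & 2.7\\
Tangent, $B_t=0$ & 2.1 & 2.1\\
\hline
\end{tabular}
\caption{Transverse field beyond which $P\le1\%$ at $b_z=0$, for sodium and $T=0.4$~s, from Eqs.~\eqref{eq:linear} and \eqref{eq:main}. No single-axis sweep of this duration improves on a tangent entry at its tolerance.}
\label{tab:widths}
\end{table}

The sweep with $B_t=10\,\mu$G is compatible with the reported coils. When truncated at $B_1=750\,\mu$G, its largest rate is 0.39~G/s, below the 3~G/s already used. Near the ends it varies on a scale of 1.9~ms, against a coil time constant of 0.5~ms. At the waist of the hyperboloid, Eq.~\eqref{eq:trunc} allows $P$ to rise from $1\%$ to no more than $1.2\%$.

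For ideal waveforms, the minimization protocol started at $R=23\,\mu$G gives $|\bm b|<0.17\,\mu$G after five rounds. This takes 30 shots, the longest with $T=0.4$~s. The outcome can be checked independently with Eq.~\eqref{eq:certificate}. For $L=1$ and $T=0.4$~s, a value $Q\le0.03$ implies $|\bm b|<0.16\,\mu$G. Three linear ramps with the same duration and the same $Q$ would give about $2.9\,\mu$G, which is 18 times larger.

Entanglement generated during the sweep is of little help. For any dynamics that conserves $F_z$ at $\bm b=0$, Eq.~\eqref{eq:sumrule} with $J=N$ bounds the worst-case amplitude from below by $e^{-N(L-Z)}$. For the tangent sweep this amplitude is
\begin{equation}
\left[\frac{\cosh(Z/2)}{\cosh(L/2)}\right]^{2N}\le e^{-N(L-Z)\tanh(Z/2)} .
\end{equation}
The exponent can thus improve by at most a factor $\coth(Z/2)$, which is 1.06 for $B_t=2\,\mu$G and $T=0.4$~s.

The narrow tolerance also filters noise. A transverse field rotating at frequency $\omega$ acts as a static one with $z$ shifted by $\omega T$. For small $\rho$, Eq.~\eqref{eq:q} becomes
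\begin{equation}
q\simeq\rho^2\,\frac{L\,(C-\cos z)}{2S\,(L^2+z^2)} .
\end{equation}
For the last row of Tab.~\ref{tab:widths}, a weak 50~Hz field contributes less than $10^{-3}$ of the signal of an equal static field. The linear ramp counts it in full, since 50~Hz corresponds to a shift of only $71\,\mu$G. Comparing the two sweeps would therefore separate a static residual from current ripple.

These figures describe the limit set by the method, and not a field that has been achieved. Reference~\cite{Rogora2024} points to gradients and current noise as possible limits of its own result, and a better sweep does not remove either from the apparatus. Equation~\eqref{eq:q} is accurate when the variation of the field over the cloud and during the sweep is small compared with $1/\gamma T$, which is $0.57\,\mu$G at 0.4~s. The dipolar field of the gas must be small on the same scale. It is of order $\mu_0\hbar\gamma n$, about $6\,\mu$G at a density $n=10^{14}$~cm$^{-3}$, so sub-$\mu$G work calls for $n\lesssim10^{12}$~cm$^{-3}$.

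\section{CONCLUSIONS AND OUTLOOK}
\label{sec:conclusions}

We have determined the exact trade-off between duration, resolution, contrast, and longitudinal tolerance in LZ spectroscopy near zero field. A sum rule bounds every sweep, and the tangent sweep attains the bound. Its line shape leads to a minimization protocol whose error decreases as $1/T$, and to a test of the field modulus that is asymptotically optimal among preset coil waveforms.

The scheme uses only coils and Stern-Gerlach imaging. An experiment would show how much of the present $18\,\mu$G is a static offset that can be compensated. The bound applies equally to any two-level system with an unknown coupling and an unknown detuning, where it gives the shortest constant-amplitude chirped pulse that inverts the population with a prescribed error throughout the region \eqref{eq:region}. The optimum for $B_t>0$ with simultaneous control of all three coils remains open.

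\end{document}
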